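\documentclass{article}
\usepackage{times, amsmath, amsthm, amssymb, mathrsfs}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{dfc}[thm]{Definition-Construction}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mmM}{\mathscr{M}}
\newcommand{\mEnd}{\mathcal{E}nd}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{A Short Proof of the \'Etale Splitting Theorems for Toric and Hypertoric Varieties in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stadnik showed that an Artin--Schreier cover equivariantly trivializes the sheaf of crystalline differential operators on a smooth toric variety, and that the analogous sheaf on a smooth hypertoric variety is an Azumaya algebra trivialized in the same way. Both theorems are deduced here from the identity $(x\partial)^{p-1}-\partial^{p-1}x^{p-1}=1$ and the Chinese remainder theorem. No algebra is assumed in advance to be Azumaya, and no fiber is computed. The proof also exhibits each splitting bundle as a direct sum of line bundles.
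\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{St}, T. Stadnik proves two main theorems about differential operators in characteristic $p$. The first states that for a smooth toric variety $X$, the sheaf $\mD_X$ is equivariantly trivialized by the \'etale cover of $T^*X^{(1)}$ obtained by adjoining the Euler operators. This cover also arises from the work of A. Ogus and V. Vologodsky (\cite{OV}). The second states that quantum Hamiltonian reduction of the Weyl algebra by a torus gives an Azumaya algebra $\mA_\lambda$ on a smooth hypertoric variety, and that the reduced cover equivariantly trivializes it. These results are used by M. McBreen and B. Webster (\cite{MW}) to construct tilting bundles. Analogues at a root of unity are due to I. Ganev (\cite{Ga}) and N. Cooney (\cite{Co}). This article gives one elementary argument which proves both theorems.

The proofs in \cite{St} proceed point by point. They start from the description of the fibers of $\mD_X$ as matrix algebras in \cite{BMR}, compute the matrices of the Euler operators, find the joint eigenspaces by induction, and apply Nakayama's lemma. The hypertoric case further requires equivariant sheaves on orbits and three dimension counts for invariants of a Frobenius kernel. Another route can be assembled from general theory. One shows that the Weyl algebra is Azumaya, most quickly by an inseparable base change (\cite[Proposition 1]{BKK}), and that Hamiltonian reduction preserves this property (\cite[Section 4]{BFG}). One then checks that the Euler operators generate a separable maximal commutative subalgebra and applies the splitting theorem of \cite{AG}.

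None of these results is needed below. The Weyl algebra is graded by torus weights modulo $p$, and its degree zero part is the ring of functions on the cover. The identity
$$(x\partial)^{p-1}-\partial^{p-1}x^{p-1}=1$$
shows that this grading is \textit{strong}: for every degree $v$, the element $1$ is a sum of products of elements of degrees $v$ and $-v$. Given such sums, the splitting map can be inverted by hand. To pass to a hypertoric variety, the two factors of each product are rescaled by a central monomial and its inverse, so that both become invariant. The algebraic mechanism is classical, being a case of T. Kanzaki's generalized crossed products (\cite{Ka}, see remark \ref{credit}). The contribution of this article is the direct verification of its hypotheses before and after reduction, which gives the Azumaya property and the splitting at once.

Section two fixes conventions and states the two standard facts that are quoted. Section three proves the splitting lemma and the toric theorem. Section four proves the hypertoric theorem and deduces triviality along the fibers of the moment maps and of the resolution. The localization criterion of \cite[4.4]{St}, which is an application of the second theorem, is not revisited.

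\section{Conventions}\label{conv}

The ground field $\Bbbk$ is algebraically closed of characteristic $p>0$, and $p=2$ is allowed. A superscript $(1)$ denotes the Frobenius twist.

A rational action of a torus is identified with a grading by its character lattice. Invariants are then the elements of weight zero, and a linear map is equivariant exactly when it preserves weights. An action on a scheme is \textit{free} if its scheme-theoretic stabilizers are trivial, as in \cite[5.2.2]{St}.

An \textit{Artin--Schreier extension} of a commutative $\Fp$-algebra $R$ is a ring
$$R[t_1,\dots,t_d]/(t_i^p-t_i-c_i),\qquad c_i\in R.$$
It is free of rank $p^d$ over $R$. It is \'etale because each $t_i^p-t_i-c_i$ has derivative $-1$.

The following facts are used without proof.
\begin{itemize}
\item A coherent sheaf of algebras is Azumaya if it becomes the endomorphism algebra of a vector bundle of positive rank on an \'etale cover (\cite[IV.2.1]{Milne}).
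\item A smooth toric variety with torus $T$ of dimension $n$ is covered by $T$-stable open sets $\mathbb{A}^m\times\mathbb{G}_m^{n-m}$. On each of them, $T$ acts coordinatewise through some isomorphism $T\cong\mathbb{G}_m^n$ (\cite[Chapter I]{KKMS}).
\end{itemize}

\section{Differential operators on toric varieties}
\subsection{Some algebra of rings graded by $\Fp^d$}

\begin{lem}\label{split}
Let $R$ be a commutative $\Fp$-algebra and let $A=\bigoplus_{v\in\Fp^d}A_v$ be a graded $R$-algebra, with $R$ central and of degree zero. Suppose that:
\begin{enumerate}
\item[(a)] $B=A_0$ is an Artin--Schreier extension $R[t_1,\dots,t_d]/(t_i^p-t_i-c_i)$;
\item[(b)] $[t_i,m]=v_im$ for all $m\in A_v$;
\item[(c)] for every $v$, there is a finite sum $1=\sum_j a_jb_j$ with $a_j\in A_v$ and $b_j\in A_{-v}$.
\end{enumerate}
Regard $A$ as a right $B$-module. Then each $A_v$ is finitely generated and projective of rank one, and the homomorphism of $B$-algebras
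$$\rho: A\otimes_RB\rightarrow\End_B(A),\qquad \rho(a\otimes s)(m)=ams,$$
is an isomorphism.
\end{lem}
\begin{proof}
Let $\sigma_v$ be the $R$-algebra automorphism of $B$ sending $t_i$ to $t_i-v_i$. By (b),
\begin{equation}\label{twist}
ms=\sigma_v(s)m\qquad\text{for } m\in A_v,\ s\in B.
\end{equation}
Therefore $\rho$ is the composite
$$A\otimes_RB\ \xrightarrow{\ \gamma\ }\ \prod_vA\ \xrightarrow{\ \prod\ell_v\ }\ \prod_v\Hom_B(A_v,A)=\End_B(A),$$
where $\gamma(a\otimes s)=(a\sigma_v(s))_v$ and $\ell_v(a)$ is left multiplication by $a$.

\textit{The map $\gamma$ is bijective.} View $B\otimes_RB$ as a $B$-algebra through its first factor and put $\tau_i=1\otimes t_i$. It is the quotient of $B[\tau_1,\dots,\tau_d]$ by the polynomials
$$\tau_i^p-\tau_i-c_i=\prod_{r\in\Fp}(\tau_i-t_i+r).$$
Distinct factors of this product differ by a unit. By the Chinese remainder theorem, the substitutions $\tau_i\mapsto t_i-v_i$ give an isomorphism $B\otimes_RB\cong\prod_vB$. Applying $A\otimes_B-$ to it gives $\gamma$.

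\textit{Each $\ell_v$ is bijective.} Take $a_j,b_j$ as in (c). If $aA_v=0$, then $a=\sum_j(aa_j)b_j=0$. If $\phi\in\Hom_B(A_v,A)$ and $m\in A_v$, then $b_jm\in B$, so
$$\phi(m)=\phi\Big(\sum_ja_j(b_jm)\Big)=\Big(\sum_j\phi(a_j)b_j\Big)m.$$

Finally, the formula $m=\sum_ja_j(b_jm)$ exhibits $A_v$ as a direct summand of a finite free $B$-module. If $\phi$ takes values in $A_v$, then $\sum_j\phi(a_j)b_j\in B$. By (\ref{twist}) and the injectivity of $\ell_v$, such a $\phi$ is right multiplication by a unique element of $B$. Thus $\End_B(A_v)=B$, and $A_v$ has rank one.
\end{proof}

\begin{rem}\label{credit}
The algebra $A$ is a generalized crossed product in the sense of \cite{Ka}, and the treatment of $\ell_v$ is the usual argument for strongly graded rings (\cite{Da}). No novelty is claimed for the lemma. It is also classical that the first Weyl algebra becomes a cyclic algebra once $x^p$ is inverted. The closely related almost cyclic algebras are studied in \cite{Sa}. The use of the weight grading to study torus invariants of the Weyl algebra goes back at least to \cite{MVdB}.
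\end{rem}

\subsection{The weight grading of the Weyl algebra}

Let $D$ be the Weyl algebra on $x_1,\dots,x_n,\partial_1,\dots,\partial_n$, with its $\Bbbk$-basis $\{x^I\partial^J\}$. The torus $T=\mathbb{G}_m^n$ acts so that $x_i$ has weight $e_i$ and $\partial_i$ has weight $-e_i$ in $X^*(T)=\mathbb{Z}^n$. The elements $z_i=x_i^p$ and $w_i=\partial_i^p$ are central, and the polynomial ring $Z$ that they generate is the ring of functions on $(T^*\mathbb{A}^n)^{(1)}$. Let $S\subset D$ be the sum of the weight spaces with weights in $pX^*(T)$.

Write $E_j=x_j\partial_j$. Given any basis $\theta_1,\dots,\theta_n$ of $X_*(T)$, put
$$t_i=\sum_j\langle\theta_i,e_j\rangle E_j,\qquad \mu_i=\sum_j\langle\theta_i,e_j\rangle z_jw_j.$$
Thus $t_i$ is the vector field generated by $\theta_i$, and $\mu_i$ is the corresponding component of the moment map on $(T^*\mathbb{A}^n)^{(1)}$. Both have weight zero.

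\begin{pro}\label{weyl}
The following hold in $D$.
\begin{enumerate}
\item[(a)] $S=Z[t_1,\dots,t_n]/(t_i^p-t_i-\mu_i)$.
\item[(b)] $[t_i,m]=\langle\theta_i,\chi\rangle m$ for all $m$ of weight $\chi$.
\item[(c)] For every $\chi\in X^*(T)$, there is a finite sum $1=\sum_ja_jb_j$ in which $a_j$ and $b_j$ are weight vectors of opposite weights and the weight of $a_j$ lies in $\chi+pX^*(T)$.
\end{enumerate}
\end{pro}
\begin{proof}
Statement (b) holds on the generators, and hence in general by the Leibniz rule. In one variable it gives, by induction on $r$,
$$x^r\partial^r=E(E-1)\cdots(E-r+1),\qquad \partial^rx^r=(E+1)(E+2)\cdots(E+r).$$
In particular, $x^p\partial^p=E^p-E$ and $\partial^{p-1}x^{p-1}=E^{p-1}-1$.

Since $t\mapsto t^p-t$ is $\Fp$-linear on any commutative $\Fp$-algebra, it suffices to prove (a) for the standard basis, where $t_i=E_i$. These elements commute and satisfy the stated relations. The $x^I\partial^J$ with $I,J\in\{0,\dots,p-1\}^n$ form a $Z$-basis of $D$, and those with $I=J$ form a $Z$-basis of $S$. The latter are the images of the polynomials $\prod_it_i(t_i-1)\cdots(t_i-I_i+1)$, which form a $Z$-basis of the Artin--Schreier extension. This proves (a).

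Statement (c) depends only on $\chi$ modulo $p$. If $\sum_ja_jb_j$ and $\sum_la'_lb'_l$ are suitable sums for $\chi$ and $\chi'$, then $\sum_{j,l}(a_ja'_l)(b'_lb_j)$ is one for $\chi+\chi'$. So it suffices to treat $\chi=e_i$. In that case
$$1=x_i\cdot(\partial_iE_i^{p-2})-\partial_i^{p-1}\cdot x_i^{p-1},$$
and the left factors have weights $e_i$ and $(1-p)e_i$.
\end{proof}

For a monomial $f$ in the $z_i$ and $w_i$, write $Z_f\subset S_f\subset D_f$ for the rings obtained by inverting $f$. Since $f$ is central with weight in $pX^*(T)$, the ring $S_f$ is again the sum of the weight spaces with weights in $pX^*(T)$, and \ref{weyl} holds for the localized rings.

\subsection{An equivariant splitting on any smooth toric variety}

Let $X$ be a smooth toric variety with torus $T$ of dimension $n$. The sheaf $\mD_X$ of crystalline differential operators is regarded as a sheaf of algebras on $T^*X^{(1)}$ in the usual way, by sending a function $g$ to $g^p$ and a vector field $\xi$ to $\xi^p-\xi^{[p]}$ (\cite[1.3]{BMR}). Fix a basis $\theta_1,\dots,\theta_n$ of $X_*(T)$. In the resulting coordinates, let $AS:\mathfrak{t}^*\rightarrow\mathfrak{t}^{*(1)}$ be the map $(t_i)\mapsto(t_i^p-t_i)$.

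\begin{df}
As in \cite[3.3.1]{St}, let $\mS\subset\mD_X$ be the subsheaf given over each $T$-stable affine open subset of $X$ by the sum of the weight spaces with weights in $pX^*(T)$. Let $Y\rightarrow T^*X^{(1)}$ be its relative spectrum.
\end{df}

\begin{thm}\label{main1}(Main Theorem 1, \cite[3.3.5]{St})
The scheme $Y$ is isomorphic to $T^*X^{(1)}\times_{\mathfrak{t}^{*(1)}}\mathfrak{t}^*$, and is a $T$-equivariant finite \'etale cover of $T^*X^{(1)}$ of degree $p^n$. As a right $\mS$-module, $\mD_X$ is a direct sum of $p^n$ equivariant line bundles on $Y$. The action map
$$\mD_X\otimes_{\mO_{T^*X^{(1)}}}\mS\rightarrow\mEnd_{\mS}(\mD_X)$$
is a $T$-equivariant isomorphism of algebras.
\end{thm}
\begin{proof}
Over a chart $\mathbb{A}^m\times\mathbb{G}_m^{n-m}$, the sheaves $\mO_{T^*X^{(1)}}\subset\mS\subset\mD_X$ have sections $Z_f\subset S_f\subset D_f$, where $f=z_{m+1}\cdots z_n$. Give an element of weight $\chi$ the degree $(\langle\theta_i,\chi\rangle \bmod p)_i\in\Fp^n$. Then \ref{weyl} supplies the three hypotheses of \ref{split}. The elements $t_i$ and $\mu_i$, the grading, and the action map do not depend on the chart, so the conclusions glue. The action map preserves weights, so it is equivariant.
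\end{proof}

\section{Azumaya algebras on hypertoric varieties}
\subsection{The variety, the algebra, and the cover}

Let $K\subset T=\mathbb{G}_m^n$ be a subtorus, and let $\alpha\in X^*(K)$ and $\lambda\in\mathfrak{k}^*$. Put $H=T/K$ and $d=\dim H$. Choose the basis $\theta_1,\dots,\theta_n$ of $X_*(T)$ so that $\theta_{d+1},\dots,\theta_n$ is a basis of $X_*(K)$. For $i>d$, let $\lambda_i$ be the value of $\lambda$ on the differential of $\theta_i$.

Let $N\subset\Spec Z$ be the fiber over $AS(\lambda)$ of the moment map for $K$. It is defined by the equations
$$\mu_i=\lambda_i^p-\lambda_i\qquad(i>d).$$
The torus $K$ acts on $N$ through $K^{(1)}$, whose character lattice is $pX^*(K)$. Call a monomial $f$ in the $z_i$ and $w_i$ an \textit{$\alpha$-monomial} if its $K$-weight is $rp\alpha$ for some integer $r>0$. Each $K$-weight space of $\mO(N)$ is spanned by monomials, so the semistable locus $N^{ss}$ is the union of the sets $\{f\neq0\}$ over all $\alpha$-monomials $f$. The GIT quotient of $N^{ss}$ by $K^{(1)}$ is the Frobenius-twisted hypertoric variety $\mmM^{(1)}$. It maps to the affine quotient $\mmM_0^{(1)}=\Spec\mO(N)^K$.

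\begin{dfc}
For an $\alpha$-monomial $f$, set
\begin{align*}
R(f)&=(Z_f)^K/(\mu_i-\lambda_i^p+\lambda_i:\ i>d),\\
B(f)&=(S_f)^K/(t_i-\lambda_i:\ i>d),\\
A(f)&=(D_f)^K/(t_i-\lambda_i:\ i>d).
\end{align*}
By \ref{weyl}(b), the $t_i$ with $i>d$ are central in $(D_f)^K$. The schemes $\Spec R(f)$ are the standard affine charts of $\mmM^{(1)}$. The algebras $A(f)$ glue to an $H$-equivariant sheaf of algebras $\mA_\lambda$ on $\mmM^{(1)}$, and the schemes $\Spec B(f)$ glue to an $H$-equivariant map $\pi:\mmM_Y\rightarrow\mmM^{(1)}$. Since taking $K$-invariants is exact, these are the sheaf of \cite[4.3.1]{St} and the cover of \cite[4.3.4]{St}, written in charts.
\end{dfc}

The smoothness hypothesis of \cite[4.1.1, 4.2]{St} is that $K^{(1)}$ acts freely on $N^{ss}$ with smooth quotient. Only the freeness will be used.

\subsection{An equivariant splitting of $\mA_\lambda$}

\begin{lem}\label{charts}
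Suppose $K^{(1)}$ acts freely on $N^{ss}$. Then $\mmM^{(1)}$ is covered by charts $\Spec R(f)$ such that every element of $pX^*(K)$ is the $K$-weight of a Laurent monomial which is invertible in $Z_f$.
\end{lem}
\begin{proof}
Let $y\in N^{ss}$ be a closed point, and choose an $\alpha$-monomial $f$ with $f(y)\neq0$. Multiply $f$ by those of the invariants $z_iw_i$ which do not vanish at $y$. Let $y'$ be obtained from $y$ by setting to zero every coordinate that does not divide the new $f$. This changes neither the value of $f$ nor that of any $z_iw_i$, so $y'\in N^{ss}$.

The nonzero coordinates of $y'$ are exactly the variables dividing $f$. The stabilizer of $y'$ in $K^{(1)}$ is therefore the intersection of the kernels of their weights. It is trivial, so these weights generate $pX^*(K)$ as a group. The chart $\Spec R(f)$ thus has the required property, and it contains the image of $y$.
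\end{proof}

\begin{thm}\label{main2}(Main Theorem 2, \cite[4.3.4]{St})
Suppose $K^{(1)}$ acts freely on $N^{ss}$. Then $\pi:\mmM_Y\rightarrow\mmM^{(1)}$ is the finite \'etale cover of degree $p^d$ defined by the equations $t_i^p-t_i=\mu_i$ for $i\leq d$. As a right $\mO_{\mmM_Y}$-module, $\mA_\lambda$ is a direct sum of $p^d$ equivariant line bundles. The action map
$$\pi^*\mA_\lambda\rightarrow\mEnd_{\mO_{\mmM_Y}}(\mA_\lambda)$$
is an $H$-equivariant isomorphism of algebras. In particular, $\mA_\lambda$ is an Azumaya algebra of rank $p^{2d}$ on $\mmM^{(1)}$.
\end{thm}
\begin{proof}
Take $f$ as in \ref{charts}. The $T$-weights of $(D_f)^K$ lie in
$$X^*(H)=\{\chi\in X^*(T):\langle\theta_i,\chi\rangle=0\text{ for }i>d\}.$$
Give an element of weight $\chi$ the degree $(\langle\theta_i,\chi\rangle\bmod p)_{i\leq d}\in\Fp^d$. The elements $t_i-\lambda_i$ have weight zero, so $A(f)$ inherits both the weights and the degrees. The hypotheses of \ref{split} are now checked for the $R(f)$-algebra $A(f)$.

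(a) A weight in $X^*(H)$ has degree zero exactly when it lies in $pX^*(T)$. Hence the degree zero part of $(D_f)^K$ is $(S_f)^K$, and that of $A(f)$ is $B(f)$. Since the $t_i$ are invariant, \ref{weyl}(a) gives
$$(S_f)^K=(Z_f)^K[t_1,\dots,t_n]/(t_i^p-t_i-\mu_i).$$
Setting $t_i=\lambda_i$ for $i>d$ turns the last $n-d$ relations into those defining $R(f)$. Thus
$$B(f)=R(f)[t_1,\dots,t_d]/(t_i^p-t_i-\mu_i).$$

(b) This is \ref{weyl}(b).

(c) Given $v\in\Fp^d$, choose $\chi\in X^*(H)$ of degree $v$, and write $1=\sum_ja_jb_j$ in $D$ as in \ref{weyl}(c). Since $\chi$ is trivial on $K$, the $K$-weight of $a_j$ lies in $pX^*(K)$. By \ref{charts}, there is an invertible Laurent monomial $u_j\in Z_f$ with the same $K$-weight. Then
$$1=\sum_j(a_ju_j^{-1})(u_jb_j),$$
and all the factors are $K$-invariant. The $T$-weight of $u_j$ lies in $pX^*(T)$, so the two factors of each term have degrees $v$ and $-v$. The image of this equation in $A(f)$ is the required sum.

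Therefore \ref{split} applies on each of these charts. The grading and the action map are compatible with restriction, so the conclusions glue. The action map preserves $X^*(H)$-weights, so it is $H$-equivariant. Finally, $\mA_\lambda$ is coherent because $\pi$ is finite, and it is Azumaya by the first fact in section \ref{conv}.
\end{proof}

\begin{rem}
If $K^{(1)}$ acts freely on the whole semistable locus of $\Spec Z$, then the proof of \ref{charts} applies with $\Spec Z$ in place of $N$. Omitting the quotient by the $t_i-\lambda_i$ above, one verifies the hypotheses of \ref{split} for $(D_f)^K$ over its central subring generated by $(Z_f)^K$ and $t_{d+1},\dots,t_n$. This gives the version of the theorem in which $\lambda$ varies (\cite[4.3.6]{St}).
\end{rem}

\subsection{Triviality along fibers}

The functions $\mu_1,\dots,\mu_d$ are the components of a moment map $\mmM^{(1)}\rightarrow\mathfrak{h}^{*(1)}$ for $H$. The following consequence is obtained by lifting a fiber to the cover, as in \cite[3.4.5, 4.3.8]{St}. For the form with infinitesimal neighborhoods, see also \cite{MW}.

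\begin{cor}
In the setting of \ref{main1}, $\mD_X$ is trivial on every closed fiber of the moment map $T^*X^{(1)}\rightarrow\mathfrak{t}^{*(1)}$. In the setting of \ref{main2}, $\mA_\lambda$ is trivial on every closed fiber of $\mmM^{(1)}\rightarrow\mathfrak{h}^{*(1)}$ and of $\mmM^{(1)}\rightarrow\mmM_0^{(1)}$. The same holds on all infinitesimal neighborhoods of these fibers.
\end{cor}
\begin{proof}
Let $W$ be one of these subschemes. In each case the $\mu_i$ are pulled back from the base, so $\mu_i|_W=c_i+\epsilon_i$ with $c_i\in\Bbbk$ and $\epsilon_i$ nilpotent. Choose $\nu_i\in\Bbbk$ with $\nu_i^p-\nu_i=c_i$. The finite sums
$$t_i=\nu_i-\epsilon_i-\epsilon_i^p-\epsilon_i^{p^2}-\cdots$$
solve $t_i^p-t_i=\mu_i$ on $W$, so they define a lift of $W$ to the cover. Pulling back the isomorphism of \ref{main1} or \ref{main2} along this lift gives the trivialization.
\end{proof}

\begin{thebibliography}{KKMS}
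\bibitem[AG]{AG} M. Auslander and O. Goldman, \textit{The Brauer group of a commutative ring}, Trans. Amer. Math. Soc. 97 (1960), 367--409.
\bibitem[BKK]{BKK} A. Belov-Kanel and M. Kontsevich, \textit{The Jacobian Conjecture is stably equivalent to the Dixmier Conjecture}, arXiv:math/0512171.
\bibitem[BFG]{BFG} R. Bezrukavnikov, M. Finkelberg and V. Ginzburg, \textit{Cherednik algebras and Hilbert schemes in characteristic $p$}, with an appendix by P. Etingof, arXiv:math/0312474.
\bibitem[BMR]{BMR} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, \textit{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008), 945--991.
\bibitem[Co]{Co} N. Cooney, \textit{Quantum multiplicative hypertoric varieties and localization}, arXiv:1602.01045.
\bibitem[Da]{Da} E. C. Dade, \textit{Group-graded rings and modules}, Math. Z. 174 (1980), 241--262.
\bibitem[Ga]{Ga} I. Ganev, \textit{Quantizations of multiplicative hypertoric varieties at a root of unity}, arXiv:1412.7211.
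\bibitem[Ka]{Ka} T. Kanzaki, \textit{On generalized crossed product and Brauer group}, Osaka J. Math. 5 (1968), 175--188.
\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \textit{Toroidal Embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
\bibitem[MW]{MW} M. McBreen and B. Webster, \textit{Homological mirror symmetry for hypertoric varieties I}, arXiv:1804.10646.
\bibitem[Mi]{Milne} J. S. Milne, \textit{\'Etale Cohomology}, Princeton University Press, 1980.
\bibitem[MVdB]{MVdB} I. M. Musson and M. Van den Bergh, \textit{Invariants under tori of rings of differential operators and related topics}, Mem. Amer. Math. Soc. 136 (1998), no. 650.
\bibitem[OV]{OV} A. Ogus and V. Vologodsky, \textit{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES 106 (2007), 1--138.
\bibitem[Sa]{Sa} D. J. Saltman, \textit{Mixed characteristic cyclic matters}, arXiv:2212.03713.
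\bibitem[St]{St} T. J. Stadnik, Jr., \textit{\'Etale splittings of certain Azumaya algebras on toric and hypertoric varieties in positive characteristic}, arXiv:1102.4139.
\end{thebibliography}

\end{document}
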